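# An ADHM theorem for gauge origami

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Nekrasov's moduli space of spiked instantons is isomorphic to the moduli space of framed two-dimensional sheaves on $(\mathbb P^1)^4$, compatibly with torus actions and symmetric obstruction theories. This was conjectured by Arbesfeld–Kool–Lim. The isomorphism comes from an equivalence of $(-2)$-shifted symplectic derived schemes. We deduce it from an ADHM theorem on $(\mathbb P^1)^d$ for every $d$, which describes derived stacks of framed complexes by quadratic matrix equations. It allows intersecting branes of different dimensions, as well as non-reduced branes.

## 1. Introduction

### 1.1. Overview

The algebraic form of the ADHM construction identifies stable solutions of $[B_1,B_2]+IJ=0$ with framed torsion free sheaves on the projective plane [Bar, Don, Nak]. Nekrasov's *gauge origami* [Nek] extends the matrix side to instantons on the union of the six coordinate planes of $\mathbb A^4$.

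The variants for hyperplanes [FM] and for broken lines [Mon] involve no maps $J$, and their moduli spaces are Quot schemes. In Nekrasov's original theory the Quot scheme only accounts for the locus $J=0$. Arbesfeld–Kool–Lim [AKL] conjectured a sheaf-theoretic description of the whole space.

In this paper we obtain:

- a proof of their conjecture, including its derived and symplectic refinement, see Section 4.4;
- an ADHM theorem for systems of branes of arbitrary dimensions in $\mathbb A^d$, see Section 3;
- virtual cycles on moduli spaces of framed sheaves for all mixed systems of D4-, D6- and D8-branes in $\mathbb A^4$, see Section 4.3.

### 1.2. The moduli spaces

We work over $\mathbb C$. Let $d\ge2$ and $X=(\mathbb P^1)^d$, with coordinates $z_a=x_a/y_a$. For $A\subset\{1,\dots,d\}$, with complement $\bar A$, set
$$D_a=Z(y_a),\quad D_A=\sum_{a\in A}D_a,\quad D=\sum_{a=1}^dD_a,\quad S_A=Z(x_c: c\in\bar A),\quad \ell_A=S_A\cap D.$$
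Given ranks $\vec r=(r_A)_{A\neq\emptyset}$, put $W_A=\mathbb C^{r_A}$ and define the *standard framing*
$$F_{\vec r}=\bigoplus_A W_A\otimes\mathcal O_{\ell_A}.$$
In the rest of Section 1.2 we take $d=4$, and $r_A=0$ unless $|A|=2$.

**1.2.1. Quiver model.** Let $V=\mathbb C^n$. The *origami moduli space* $M_{Q_4}(\vec r,n)$ parametrises maps $B_a\in\operatorname{End}V$, $I_A\colon W_A\to V$ and $J_A\colon V\to W_A$, modulo $\mathrm{GL}(V)$, such that
$$[B_a,B_b]+I_AJ_A=0,\qquad J_{\bar A}I_A=0,\qquad B_cI_A=0,\qquad J_AB_c=0\tag{1.1}$$
for all $A=\{a<b\}$ and $c\in\bar A$. The data must be *stable*: the images of the $I_A$ generate $V$ under the $B_a$.

**1.2.2. Framed sheaves.** The scheme $M_{(\mathbb P^1)^4}(\vec r,n)$ parametrises pure two-dimensional sheaves $E$ on $X$ with an isomorphism $\phi\colon E|_D\to F_{\vec r}$, where
$$\operatorname{ch}E=\sum_A r_A\operatorname{ch}\mathcal O_{S_A}-n[\mathrm{pt}].$$

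Both spaces are acted on by $\mathbb T=\{t_1t_2t_3t_4=1\}\times(\mathbb C^*)^{\sum r_A}$, which scales the coordinates and the framing. Both carry three-term symmetric obstruction theories [AKL]. The first comes from writing (1.1) as an isotropic section of a quadratic bundle. The second comes from the derived moduli space of framed sheaves and Serre duality.

Our first result is [AKL, Conj. 1.4].

**Theorem 1.1** (Theorem 4.4). *For all $\vec r$ and $n$ there is a $\mathbb T$-equivariant isomorphism*
$$M_{Q_4}(\vec r,n)\cong M_{(\mathbb P^1)^4}(\vec r,n)$$
*which intertwines the symmetric obstruction theories. It is the truncation of an equivalence of $(-2)$-shifted symplectic derived schemes.*

In particular Nekrasov's partition function, with its signs, is a Donaldson–Thomas series of framed sheaves for a global orientation (Corollary 4.5).

### 1.3. Arbitrary brane systems

Return to arbitrary $d$. Restrictions of complexes are always derived. Let $Y_A=\bigcap_{a\in A}D_a\cong(\mathbb P^1)^{d-|A|}$, with $Y_\emptyset=X$. For $E\in\mathbf D^b(X)$ set
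$$\mathsf m_A(E)=R\Gamma\big(Y_A,\ E|_{Y_A}\otimes\mathcal O(-1,\dots,-1)\big).$$
Thus $\mathsf m_\emptyset(E)=R\Gamma(E(-D))$, while for $A\ne\emptyset$ the complex $\mathsf m_A(E)$ depends only on $E|_D$.

A *framing* is a complex $F=E_0|_D$ with $E_0\in\mathbf D^b(X)$. We call it *admissible* if, for each $A\neq\emptyset$, the complex $\mathsf m_A(E_0)$ is a vector space $W_A$ in degree $0$. We say that it has *no lines* if moreover $W_A=0$ for $|A|=1$. Every standard framing is admissible.

Let $\mathbf{Fr}_n(F)$ be the derived stack of perfect complexes $E$ with an isomorphism $\phi\colon E|_D\to F$ and with $R\Gamma(E(-D))\cong\mathbb C^n[-1]$.

**Theorem 1.2** (Theorems 3.1 and 3.4). *Let $F$ be an admissible framing.*

1. *The stack $\mathbf{Fr}_n(F)$ is equivalent to the derived stack of solutions of an explicit finite system of quadratic matrix equations, the Maurer–Cartan equation (3.2).*
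2. *Stable solutions correspond to framed sheaves with $H^0(E(-D))=0$.*
3. *If $F$ has no lines, these are the framed sheaves without zero-dimensional subsheaves. They form a scheme which is projective over an affine scheme.*

For standard framings with no lines we also identify the $(2-d)$-shifted symplectic form (Proposition 4.1). For $d=3$ we obtain a description by framed sheaves of the critical loci of Rapčák–Soibelman–Yang–Zhao [RSYZ]. Monavari's moduli space on broken lines appears in them as a fixed component (Section 4.5).

**1.3.1. Strategy of the proof.** The Ext algebra of $\mathcal O_0\oplus\mathcal O$ on $\mathbb P^1$ is a five-dimensional algebra $\mathfrak b_1$. It has a four-dimensional ideal $\mathfrak g_1$ of classes that vanish at infinity.

We show that every complex on $X$ has a normal form, given by a square-zero matrix over $\mathfrak b_1^{\otimes d}$. Restriction to $D$ becomes reduction modulo $\mathfrak g_1^{\otimes d}$. A framing is then a change of basis modulo this ideal, and we lift it to an actual change of basis. The remaining matrix entries are the ADHM data.

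Finally, a weight argument reduces the comparison of symplectic forms to one point of the stack, where it follows from the Künneth formula.

### 1.4. Geometry and physics

Arbesfeld–Kool–Lim established their conjecture on the fixed locus of the framing torus and on the locus $J=0$, and matched the virtual tangent characters at fixed points. They also report that Rennemo can construct a morphism from the quiver side to the sheaf side. That morphism may well agree with ours.

For a single plane, the whole stack of ADHM data was described in terms of framed perverse sheaves in [BFG, §5], following Drinfeld. Cazzaniga–Ricolfi [CR] identified framed sheaves on $\mathbb P^d$, $d\ge3$, with points of a Quot scheme.

Butson–Rapčák [BR] obtained quivers and monads for divisors in toric Calabi–Yau threefolds, including the spiked instanton quiver. Their objects are by definition iterated extensions of branes and compactly supported complexes. We use their idea of building monads from Koszul resolutions and Ext classes. The new point is that *every* complex framed along $D$ has such a presentation, whether or not it is an iterated extension. Twisted complexes are due to Bondal–Kapranov [BK], and we use Maurer–Cartan dg schemes as in [BCHR].

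Systems containing branes of several dimensions were studied in physics by Kimura–Noshita [KN].

## 2. Monads

Tensor products of graded objects follow the Koszul sign rule. We write $\operatorname{Hom}^\bullet$ for the complex of global homomorphisms between two complexes of sheaves.

### 2.1. The projective line

On $\mathbb P^1$ consider
$$P=[\mathcal O(-1)\xrightarrow{\ x\ }\mathcal O]\ \text{ in degrees }-1,0,\qquad L=\mathcal O,\qquad L^\flat=y\,\mathcal O(-1)\subset L.$$
Put $U=P\oplus L$ and $U^\flat=P\oplus L^\flat$.

Let $i\colon L\to P$ be the inclusion. Let $j\colon P\to L$ be the degree one map given by $-y$ on $\mathcal O(-1)$, and let $\theta=ij$. These maps are closed and $ji=0$. Hence
$$\mathfrak b_1=\operatorname{span}(1_P,1_L,i,j,\theta)$$
is a graded algebra, and $\mathfrak g_1=\operatorname{span}(1_P,i,j,\theta)$ is a two-sided ideal. The algebra $\mathfrak b_1$ preserves $U^\flat$, and $\mathfrak g_1$ maps $U$ into $U^\flat$.

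**Lemma 2.1.** *The inclusions $\mathfrak b_1\to\operatorname{Hom}^\bullet(U,U)$ and $\mathfrak g_1\to\operatorname{Hom}^\bullet(U,U^\flat)$ are quasi-isomorphisms.*

*Proof.* We have
$$\operatorname{Hom}^\bullet(L,P)=\mathbb Ci,\quad \operatorname{Hom}^\bullet(L,L)=\mathbb C1_L,\quad \operatorname{Hom}^\bullet(L,L^\flat)=0,\quad \operatorname{Hom}^\bullet(P,L^\flat)=\mathbb Cj.$$
The remaining complexes lie in degrees $0,1$. They are
$$\operatorname{Hom}^\bullet(P,L)=[\mathbb C\to\mathbb Cx\oplus\mathbb Cy],\qquad \operatorname{Hom}^\bullet(P,P)=[\mathbb C^2\to\mathbb Cx\oplus\mathbb Cy].$$
Both differentials have image $\mathbb Cx$, so their cohomologies have bases $\{j\}$ and $\{1_P,\theta\}$. ∎

### 2.2. Twisted complexes

Set $\mathfrak b=\mathfrak b_1^{\otimes d}$ and $\mathfrak g=\mathfrak g_1^{\otimes d}$. Let $K_A$ be the external product on $X$ whose $a$-th factor is $L$ if $a\in A$, and $P$ otherwise. It is the Koszul resolution of $\mathcal O_{S_A}$, and its terms are the $\mathcal O(-D_C)$ with $C\subset\bar A$, placed in degree $-|C|$.

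Replacing $L$ by $L^\flat$ gives a subcomplex $K_A^\flat\cong K_A(-D_A)$. Let $e_A\in\mathfrak b$ be the identity of $K_A$. Note that $e_\emptyset\in\mathfrak g$.

If a monomial entry of a map $K_A\to K_{A'}$ has degree $m$ in the variables $y_a$, we say that it has *order* $2m+|A|-|A'|$. Orders add under composition. The Koszul differentials have order $0$, and $i,j,\theta$ have orders $1,1,2$. So $\mathfrak b$ is the direct sum of $\bigoplus_A\mathbb Ce_A$ and the nilpotent ideal of elements of positive order.

Let $M=(M_A)$ and $M'=(M'_A)$ be families of finite-dimensional graded vector spaces. For $\mathfrak c\in\{\mathfrak b,\mathfrak g,\mathfrak b/\mathfrak g\}$ set
$$\mathfrak c(M,M')=\bigoplus_{A,A'}\operatorname{Hom}(M_A,M'_{A'})\otimes e_{A'}\mathfrak c\,e_A.$$

A *twisted complex* over $\mathfrak b$ is a pair $(M,\lambda)$ with $\lambda\in\mathfrak b(M,M)^1$ and $\lambda^2=0$. Given two twisted complexes, we equip $\mathfrak c(M,M')$ with the differential $u\mapsto\lambda'u-(-1)^{|u|}u\lambda$. This defines a dg category closed under shifts and cones. The same definitions apply over $\mathfrak b/\mathfrak g$, where $M_\emptyset$ plays no role.

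The order zero part $\lambda_0$ is a differential on each $M_A$. We call $(M,\lambda)$ *minimal* if $\lambda_0=0$.

**Lemma 2.2.** *Over $\mathfrak b$ or $\mathfrak b/\mathfrak g$, every twisted complex is homotopy equivalent to a minimal one. A homotopy equivalence between minimal twisted complexes is invertible.*

*Proof.* Contract each $(M_A,\lambda_0)$ onto its cohomology and apply the homological perturbation lemma to $\lambda-\lambda_0$. All series terminate, because this perturbation has positive order. The transferred differential has positive order too.

Between minimal twisted complexes, null-homotopic maps have positive order. So the order zero part of a homotopy equivalence is invertible, and then so is the map itself, by nilpotence. ∎

### 2.3. Normal forms

Let $\partial$ be the Koszul differential of $\bigoplus_AM_A\otimes K_A$. To a twisted complex over $\mathfrak b$ we attach the *monad*
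$$K(M,\lambda)=\Big(\bigoplus_AM_A\otimes K_A,\ \partial+\lambda\Big).$$
It has a subcomplex $K^\flat(M,\lambda)$ formed by the $M_A\otimes K_A^\flat$, with quotient
$$K^\infty(M,\lambda)=\Big(\bigoplus_{A\ne\emptyset}M_A\otimes K_A|_{D_A},\ \partial+\lambda\Big).$$
This quotient is a complex of $\mathcal O_D$-modules. It depends only on $\lambda$ modulo $\mathfrak g$, since $\mathfrak g$ maps $K$ into $K^\flat$.

**Proposition 2.3.** *Write $K=K(M,\lambda)$ and $K'=K(M',\lambda')$.*

(a) *The following natural maps are quasi-isomorphisms:*
$$\mathfrak b(M,M')\to R\operatorname{Hom}(K,K'),\qquad \mathfrak g(M,M')\to R\operatorname{Hom}(K,K'^\flat),$$
$$(\mathfrak b/\mathfrak g)(M,M')\to R\operatorname{Hom}(K,K'^\infty).$$

(b) *The inclusion $K(-D)\subset K^\flat$ is a quasi-isomorphism. Equivalently, so is $K|_D\to K^\infty$.*

(c) *We have $\mathsf m_A(K)\cong(M_A,\lambda_0)$ for all $A$.*

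*Proof.* (a) All terms of $K$, $K'$ and $K'^\flat$ are sums of line bundles $\mathcal O(-D_C)$. There are no higher Ext groups between these, so $\operatorname{Hom}^\bullet$ computes $R\operatorname{Hom}$ for the first two maps.

Filter their sources and targets by order. The filtrations are finite. The associated graded map is a direct sum of maps of the following form: the complex $\operatorname{Hom}((M_A,\lambda_0),(M'_{A'},\lambda'_0))$ tensored with a summand of the $d$-th tensor power of a map from Lemma 2.1. So it is a quasi-isomorphism. The third case follows from the five lemma.

(b) Both $yU(-1)$ and $U^\flat$ are preserved by $\mathfrak b_1$. Their quotient $U^\flat/yU(-1)$ is the contractible complex $P|_\infty$, on which $i,j,\theta,1_L$ act by zero.

Pass from $K(-D)$ to $K^\flat$ in $d$ steps, replacing $yU(-1)$ by $U^\flat$ in one factor at a time. Each successive quotient is the tensor product of $P|_\infty$ with another complex, and is therefore acyclic.

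(c) On $D_a$ the maps $j$ and $\theta$ in the $a$-th factor vanish. Hence the summands $M_{A'}\otimes K_{A'}$ with $a\notin A'$ form a subcomplex. It is again a tensor product with $P|_\infty$, so it is contractible. Discarding these subcomplexes for each $a\in A$ in turn, we find that $K|_{Y_A}$ is quasi-isomorphic to its quotient $\bigoplus_{A'\supset A}M_{A'}\otimes K_{A'}|_{Y_A}$.

Now twist by $\mathcal O(-1,\dots,-1)$. Every term becomes acyclic except
$$M_A\otimes\mathcal O(-2,\dots,-2)[d-|A|],$$
whose cohomology is $M_A$. Only $\lambda_0$ maps this term to itself. ∎

**Corollary 2.4.**

(a) *Every $E\in\mathbf D^b(X)$ is isomorphic to $K(M,\lambda)$ for a minimal twisted complex, unique up to isomorphism, and $M_A\cong H^*(\mathsf m_A(E))$.*

(b) *Let $(M,\lambda)$ and $(M',\lambda')$ be minimal. Every isomorphism $K^\infty(M,\lambda)\to K^\infty(M',\lambda')$ in $\mathbf D^b(D)$ is induced by an invertible closed element of $(\mathfrak b/\mathfrak g)(M,M')^0$.*

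*Proof.* (a) By Proposition 2.3(a), the functor $K$ is fully faithful on the homotopy category. Its essential image is therefore a triangulated subcategory.

On $\mathbb P^1$ the image contains $\mathcal O=L$ and $\mathcal O(-1)\cong\operatorname{Cone}(i)[-1]$. Taking external products, on $X$ it contains all the $\mathcal O(-D_C)$. These form a full exceptional collection, by Beilinson's theorem [Bei] in each factor, so $K$ is essentially surjective. Now apply Lemma 2.2 and Proposition 2.3(c).

(b) By Proposition 2.3(a), (b) and adjunction,
$$\operatorname{Hom}_D(K^\infty,K'^\infty)=\operatorname{Hom}_X(K,K'^\infty)=H^0\big((\mathfrak b/\mathfrak g)(M,M')\big).$$
A closed element on the right corresponds to the chain map $K^\infty\to K'^\infty$ that it induces. So the identification respects composition, and an isomorphism comes from a homotopy equivalence over $\mathfrak b/\mathfrak g$. Apply Lemma 2.2. ∎

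## 3. The ADHM theorem

### 3.1. Framed complexes

Let $F$ be a framing. Let $\mathbf{Fr}(F)$ be the homotopy fibre over $F$ of the restriction map $\mathbf{Perf}(X)\to\mathbf{Perf}(D)$.

By adjunction, a map $E|_D\to F$ is the same as a map $\phi\colon E\to F$ on $X$. So $\mathbf{Fr}(F)$ is open in the total space of the perfect complex $R\operatorname{Hom}(E,F)$ over $\mathbf{Perf}(X)$. By [TV], it is a locally geometric derived stack, locally of finite presentation. Its tangent complex at $(E,\phi)$ is
$$R\operatorname{Hom}(E,\operatorname{fib}\phi)[1]=R\operatorname{Hom}(E,E(-D))[1].$$
The substack $\mathbf{Fr}_n(F)$ is open, by semicontinuity.

### 3.2. Quiver model

From now on $F$ is admissible. Let $V=\mathbb C^n$ and define
$$M_\emptyset=V[-1],\qquad M_A=W_A\quad(A\ne\emptyset).$$
Write $\mathfrak b_M=\mathfrak b(M,M)$ and $\mathfrak g_M=\mathfrak g(M,M)$.

Let $i_A,j_A,\theta_A\in\mathfrak g$ have $i,j,\theta$, respectively, in the factors indexed by $A$, and $1_P$ in the other factors. Then $\mathfrak g_M$ is the direct sum of the following spaces, where $A,A',C$ are pairwise disjoint and $A,A'\neq\emptyset$:
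$$\begin{array}{l|l}
\text{summand}&\text{degree}\\\hline
\operatorname{End}(V)\,\theta_C&|C|\\
\operatorname{Hom}(W_A,V)\,\theta_Ci_A&|C|+1\\
\operatorname{Hom}(V,W_{A'})\,j_{A'}\theta_C&|A'|+|C|-1\\
\operatorname{Hom}(W_A,W_{A'})\,j_{A'}\theta_Ci_A&|A'|+|C|
\end{array}\tag{3.1}$$
The remaining blocks of $\mathfrak b_M$ are those with $A\cap A'\neq\emptyset$. All of $\mathfrak b_M$ lies in degrees $\ge0$. Elements of degree one have positive order, because each $M_A$ lies in a single degree.

By Corollary 2.4(a), $E_0$ has a minimal model whose terms are $W_A$ for $A\neq\emptyset$. Its twisting element, reduced modulo $\mathfrak g$, is a square-zero element of $(\mathfrak b_M/\mathfrak g_M)^1$. Let $\nu\in\mathfrak b_M^1$ be the lift of this element supported on the blocks with $A\cap A'\ne\emptyset$.

Proposition 2.3(b) identifies $F$ with the complex $K^\infty(M,\nu)$, and we fix this identification. For a standard framing we take $E_0=\bigoplus W_A\otimes K_A$, so that $\nu=0$.

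An *ADHM datum* is an element $\mu\in\mathfrak g_M^1$ such that
$$(\nu+\mu)^2=0\quad\text{in }\mathfrak g_M^2.\tag{3.2}$$

The derived scheme of ADHM data is $\operatorname{Spec}R$, defined as follows. The algebra $R$ is free graded commutative on the duals of the spaces $\mathfrak g_M^k$, for $k\ge1$, placed in degree $1-k$. If $\boldsymbol\mu\in(\mathfrak g_M\otimes R)^1$ is the tautological element, the differential is given by
$$d_R\boldsymbol\mu=-(\nu+\boldsymbol\mu)^2.$$
It squares to zero because $\nu+\boldsymbol\mu$ commutes with its own square.

The group
$$\mathsf G=\{g\in(\mathfrak b_M^0)^\times: g\equiv1\bmod\mathfrak g_M\}=\mathrm{GL}(V)\ltimes\bigoplus_{|A|=1}\operatorname{Hom}(V,W_A)$$
acts by conjugating $\nu+\boldsymbol\mu$. Its Lie algebra is $\mathfrak g_M^0$. We set
$$\mathbf Q_n(F)=[\operatorname{Spec}R/\mathsf G].$$
The tangent complex of this stack at $\mu$ is $(\mathfrak g_M,[\nu+\mu,-])[1]$.

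### 3.3. The equivalence

Consider the universal monad
$$\mathcal E=\Big(\bigoplus_AM_A\otimes K_A\otimes R,\ \partial+d_R+\nu+\boldsymbol\mu\Big).$$
It is a $\mathsf G$-equivariant complex on $X\times\operatorname{Spec}R$. It is perfect, since filtering by the degree in $\bigoplus M_A\otimes K_A$ exhibits it as an iterated extension of shifted vector bundles.

The quotient map $\mathcal E\to K^\infty(M,\nu)\otimes R$ is a $\mathsf G$-invariant chain map. The proof of Proposition 2.3(b) applies unchanged with coefficients in $R$, and shows that this map is a framing. Together with Proposition 2.3(c), we obtain a morphism
$$\Phi\colon\mathbf Q_n(F)\longrightarrow\mathbf{Fr}_n(F).$$
For standard framings, the construction is equivariant for $(\mathbb C^*)^d\times\prod_A\mathrm{GL}(W_A)$.

**Theorem 3.1.** *The morphism $\Phi$ is an equivalence of derived stacks.*

*Proof.* For an ADHM datum $\mu$ write $K_\mu=K(M,\nu+\mu)$.

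*Step 1: $\Phi$ is essentially surjective on $\mathbb C$-points.* Let $(E,\phi)$ be a point of $\mathbf{Fr}_n(F)$. Write $E\cong K(M',\lambda)$ with $(M',\lambda)$ minimal. Then $M'_\emptyset\cong V[-1]$.

Apply Corollary 2.4(b) to the minimal models of $E$ and $E_0$. It shows that $\phi$ is induced by an invertible element $\bar g\in(\mathfrak b/\mathfrak g)(M',M)^0$ with $\bar g\lambda=\nu\bar g$ modulo $\mathfrak g$.

Lift $\bar g$ to $g\in\mathfrak b(M',M)^0$. Since $e_\emptyset\in\mathfrak g$, we may choose the order zero component $M'_\emptyset\to V[-1]$ of $g$ freely, and we take it to be an isomorphism. Then all order zero components of $g$ are isomorphisms, so $g$ is invertible.

The element $g\lambda g^{-1}$ has square zero and is congruent to $\nu$. It therefore equals $\nu+\mu$ for an ADHM datum $\mu$. The isomorphism $g\colon K(M',\lambda)\to K_\mu$ carries $\phi$ to the canonical framing.

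*Step 2: $\Phi$ is fully faithful on $\mathbb C$-points.* The space of maps $K_\mu\to K_{\mu'}$ compatible with the framings is the homotopy fibre of
$$\operatorname{Map}(K_\mu,K_{\mu'})\to\operatorname{Map}(K_\mu,F)$$
over the framing of $K_\mu$. By Proposition 2.3(a), this map is computed by $\mathfrak b_M\to\mathfrak b_M/\mathfrak g_M$, and the framing corresponds to $1$. Both complexes lie in degrees $\ge0$. So the homotopy fibre is the discrete set
$$\{g\in\mathfrak b_M^0:\ (\nu+\mu')g=g(\nu+\mu),\ \ g\equiv1\bmod\mathfrak g_M\}.$$
By Proposition 2.3(a) and Lemma 2.2, such a $g$ is a quasi-isomorphism exactly when it lies in $\mathsf G$.

*Step 3: $\Phi$ is étale.* At $\mu$, the fibre of the framing is $K_\mu^\flat$. Let $\xi\in\mathfrak g_M^{k+1}$ be a cocycle, with $k\geq0$. It defines the point $\mu+\epsilon\xi$ with values in $\mathbb C[\epsilon]/(\epsilon^2)$, where $\epsilon$ has degree $-k$.

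The image of this point under $\Phi$ is obtained by adding $\epsilon\xi$ to the differential of $K_\mu$ and leaving the framing unchanged. Up to sign, the class of this deformation is
$$\xi\in\operatorname{Ext}^{k+1}(K_\mu,K_\mu^\flat).$$
Similarly, a cocycle $\xi\in\mathfrak g_M^0$ is sent to the infinitesimal automorphism $1+\epsilon\xi$.

Thus, on cohomology, the tangent map of $\Phi$ is induced up to sign by $\mathfrak g_M\to R\operatorname{Hom}(K_\mu,K_\mu^\flat)$. This is a quasi-isomorphism by Proposition 2.3(a). The relative cotangent complex of $\Phi$ is perfect and vanishes at all $\mathbb C$-points, so it is zero.

*Step 4: conclusion.* By Steps 1 and 3, the tangent complexes of $\mathbf{Fr}_n(F)$ lie in degrees $\ge-1$. Its truncation is therefore an ordinary algebraic stack.

By Step 2, the truncation of $\Phi$ is representable. Its base changes to schemes of finite type are étale and bijective on $\mathbb C$-points, hence isomorphisms. An étale morphism of derived stacks that is an isomorphism on truncations is an equivalence. ∎

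### 3.4. Stability

We first control the cohomology of the framing.

**Lemma 3.2.** *An admissible framing $F$ is a sheaf, and $H^p(F(kD))=0$ for $p>0$ and $k\ge0$. If $F$ has no lines, then $H^0(F(-kD))=0$ for $k\ge1$.*

*Proof.* The terms of $K^\infty(M,\nu)$ are sums of sheaves $\mathcal O(-D_C)|_{D_A}$, placed in degree $-|C|$, with $W_A\neq0$ and $C\subset\bar A$. Each of these is resolved by
$$\mathcal O(-D_C-D_A)\to\mathcal O(-D_C).$$

Let $k\ge0$. After twisting by $kD$, these two line bundles have no higher cohomology. So $R\Gamma(F(kD))$ is the complex of global sections, which lies in degrees $\le0$.

Filter this finite-dimensional complex by $2\deg_y-|A|$. The differential $\partial$ preserves this quantity and $\nu$ increases it. The associated graded complex therefore computes the cohomology of $\bigoplus W_A\otimes\mathcal O_{\ell_A}(kD)$, which vanishes in negative degrees. Hence $R\Gamma(F(kD))$ lies in degree $0$. Taking $k\gg0$ shows that $F$ is a sheaf.

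Now let $k\geq1$ and twist by $-kD$. The two line bundles then have cohomology at most in degree $d$. So the corresponding term contributes to $R\Gamma(F(-kD))$ only in degrees
$$\ge d-1-|C|\ge|A|-1.$$
If $F$ has no lines, these degrees are positive. ∎

By (3.1), the only components of $\nu+\mu$ with target $V$ are the terms $B_a\theta_a$ and $I_Ai_A$, with $B_a\in\operatorname{End}V$ and $I_A\colon W_A\to V$. We call $\mu$ *stable* if the images of the $I_A$ generate $V$ under the $B_a$.

**Lemma 3.3.** *An ADHM datum $\mu$ is stable if and only if $\mathcal H^1(K_\mu)=0$.*

*Proof.* The monad lies in degrees $\le1$. Up to signs, its last differential is
$$(x_a-y_aB_a,\ I_A)\colon\ \bigoplus_aV\otimes\mathcal O(-D_a)\oplus\bigoplus_AW_A\otimes\mathcal O\longrightarrow V\otimes\mathcal O.$$
This map is surjective along $D$. It fails to be surjective at $z\in\mathbb A^d$ exactly when some nonzero $\eta\in V^*$ satisfies $\eta B_a=z_a\eta$ and $\eta I_A=0$ for all $a$ and $A$.

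Let $V'\subset V$ be the subspace generated by the images of the $I_A$. Any such $\eta$ kills $V'$, so $\mu$ is not stable.

Conversely, the $\theta_a\theta_b$-component of (3.2) shows that $[B_a,B_b]$ takes values in $\sum_A\operatorname{im}I_A$. So the $B_a$ commute on $V/V'$. If $V'\neq V$, they have a common eigenvector $\eta$ in $(V/V')^*$. ∎

**Theorem 3.4.** *Let $(E,\phi)$ be a $\mathbb C$-point of $\mathbf{Fr}(F)$. The following are equivalent.*

(i) *The pair $(E,\phi)$ is isomorphic to $\Phi(\mu)$, for some $n$ and some stable $\mu$.*

(ii) *The complex $E$ is a sheaf and $H^0(E(-D))=0$.*

*If $F$ has no lines, they are also equivalent to:*

(iii) *The complex $E$ is a sheaf without zero-dimensional subsheaves.*

*In that case, flat families of such framed sheaves with $\chi(E(-D))=-n$ are represented by the scheme $\mathcal M_n(F)$ of stable ADHM data modulo $\mathrm{GL}(V)$. This scheme is projective over an affine scheme.*

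*Proof.* (i)⇒(ii). By Lemma 3.3, $\mathcal H^p(E)=0$ for $p>0$. Since $E|_D$ is a sheaf, the maps $\mathcal H^p(E)(-D)\to\mathcal H^p(E)$ are surjective for $p<0$. By Nakayama's lemma, these cohomology sheaves are supported away from $D$. As $D$ is ample, they are zero-dimensional.

If one of them were nonzero, the lowest would give $H^p(E(-D))\neq0$ for some $p<0$. This contradicts $R\Gamma(E(-D))=V[-1]$. So $E$ is a sheaf, and $H^0(E(-D))=0$.

(ii)⇒(i). For every $k$ there is an exact sequence
$$0\to E((k-1)D)\to E(kD)\to F(kD)\to0.\tag{3.3}$$
By Lemma 3.2, it gives $H^p(E((k-1)D))\cong H^p(E(kD))$ for $p\ge2$ and $k\ge0$. Serre vanishing then gives $H^p(E(-D))=0$ for $p\ge2$. So $(E,\phi)$ lies in some $\mathbf{Fr}_n(F)$, and we apply Theorem 3.1 and Lemma 3.3.

(ii)⇔(iii). If $F$ has no lines, Lemma 3.2 and (3.3) show that $H^0(E(-kD))$ is independent of $k\ge1$. For $k\gg0$ it is the space of sections of the maximal zero-dimensional subsheaf of $E$.

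For the last statement, note that $\mathsf G=\mathrm{GL}(V)$ acts freely on stable data. Our stability is GIT stability for a determinant character, so the quotient is projective over the affine quotient [Kin]. A perfect complex on $X\times S$ is a flat family of sheaves exactly when its derived fibres are sheaves. The claim therefore follows by truncating Theorem 3.1. ∎

Suppose that $F$ has no lines. By (3.1), an ADHM datum then has the form
$$\mu=\sum_aB_a\theta_a+\sum_AI_Ai_A+\sum_{|A|=2}J_Aj_A,\qquad J_A\colon V\to W_A.\tag{3.4}$$
Call $\mu$ *costable* if no nonzero subspace of $V$ is preserved by all $B_a$ and killed by all $J_A$.

**Corollary 3.5.** *Suppose that $F$ has no lines and $\mu$ is stable. The sheaf $\Phi(\mu)$ has depth at least two at every closed point of its support if and only if $\mu$ is costable.*

*Proof.* The lowest term of the monad is $V\otimes\mathcal O(-D)$, in degree $1-d$. By the Auslander–Buchsbaum formula, the depth condition says that the differential out of this term is injective on all fibres.

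Up to signs, the components of this differential are $x_a-y_aB_a$ and $y_ay_bJ_{\{a,b\}}$. The dual of the argument of Lemma 3.3 finishes the proof. ∎

## 4. Gauge origami

In this section $F=F_{\vec r}$ is a standard framing with no lines, except in Remark 4.6.

### 4.1. The equations

We have $i_Aj_A=\theta_A$. The products $\theta_ci_A$ and $j_A\theta_c$ vanish if $c\in A$, and $j_{A'}i_A$ vanishes if $A\cap A'\neq\emptyset$. The maps $I_A$ and $J_A$ are odd, because of the shift in $V[-1]$. Squaring (3.4) therefore gives
$$\begin{aligned}
\mu^2={}&\sum_{A=\{a<b\}}\big([B_a,B_b]+I_AJ_A\big)\theta_A+\sum_{A\cap A'=\emptyset}J_{A'}I_A\,j_{A'}i_A\\
&-\sum_{c\notin A}B_cI_A\,\theta_ci_A+\sum_{c\notin A}J_AB_c\,j_A\theta_c,
\end{aligned}\tag{4.1}$$
where $J_A=0$ for $|A|>2$. When $d=4$ and only planes occur, $\mu^2=0$ is exactly the system (1.1).

### 4.2. The symplectic form

Define a pairing on $\mathfrak g_1$ whose only nonzero values on the basis are
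$$\langle1_P,\theta\rangle=\langle\theta,1_P\rangle=\langle i,j\rangle=\langle j,i\rangle=1.$$
It is symmetric and satisfies $\langle ub,v\rangle=\langle u,bv\rangle$ for $b\in\mathfrak b_1$. Take its $d$-th tensor power and combine it with the supertrace on $M$. This gives invariant, graded symmetric, perfect pairings
$$\langle-,-\rangle\colon\mathfrak g_M^k\otimes\mathfrak g_M^{d-k}\to\mathbb C.$$

On the sheaf side, the volume form $dz_1\wedge\dots\wedge dz_d$ identifies $\omega_X$ with $\mathcal O(-2D)$. By Spaide's theorem [Spa], a space of maps framed along a divisor $D$ with $2D$ anticanonical inherits a shifted symplectic form from its target. So $\mathbf{Fr}(F)$ has a $(2-d)$-shifted symplectic form $\omega$. Its underlying pairing is Serre duality on $R\operatorname{Hom}(E,E(-D))$.

Let $\mathbb C^*$ scale all the coordinates $z_a$ with weight one. Then $\omega$ has weight $d$, like the volume form.

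**Proposition 4.1.** *There is a unique closed $2$-form $\omega_{\mathbf Q}$ on $\mathbf Q_n(F)$, of degree $2-d$ and weight $d$, whose underlying form is the constant pairing $\langle-,-\rangle$. Moreover $\Phi^*\omega=\kappa\,\omega_{\mathbf Q}$ for a constant $\kappa\neq0$.*

*Proof.* Since $\mathrm{GL}(V)$ is reductive, $R\Gamma(\mathbf Q_n,\Lambda^p\mathbb L)$ is computed by the invariants in
$$R\otimes\Lambda^p(\mathfrak g_M[1])^*.$$

The weight of a coordinate on a summand in (3.1) is the number of factors $j$ and $\theta$ in that summand. We may modify the action by the centre of $\mathrm{GL}(V)$ without changing the weights of invariants. Do this so as to add $1$ on $\operatorname{Hom}(W_A,V)$ and subtract $1$ on $\operatorname{Hom}(V,W_A)$. By (3.1), the coordinates on $\mathfrak g_M^k$ now have weight $k$ and cohomological degree $1-k$.

A monomial of weight $d$ with $N$ factors therefore has degree $N-d$. Monomials in $\Lambda^p\mathbb L$ have $N\ge p$. So the weight $d$ part of $R\Gamma(\Lambda^p\mathbb L)$ lies in degrees $\ge p-d$, and in degree $p-d$ it consists of forms with constant coefficients. This has two consequences.

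First, a $2$-form of degree $2-d$ and weight $d$ is constant. It is determined by its value at $\mu=0$, where the tangent complex has zero differential.

Second, the complex of closed $2$-forms has a complete filtration with graded pieces $R\Gamma(\Lambda^p\mathbb L)[2-p]$, for $p\geq2$. For $p\ge3$, their weight $d$ parts lie in degrees $\ge2p-2-d\ge4-d$. So in degree $2-d$ and weight $d$, a closed $2$-form is determined by its underlying form.

It remains to compute the Serre pairing at $\mu=0$, where the monad is the direct sum $\bigoplus M_A\otimes K_A$. By the Künneth formula, this pairing is obtained from the supertrace on $M$ and the $d$-th tensor power of the Serre pairing on
$$\mathfrak g_1=\operatorname{Ext}^*(U,U(-1)).$$
The latter pairing is perfect, symmetric and $\mathfrak b_1$-invariant. Invariance under the idempotents $1_P$ and $1_L$ leaves only its values on $(1_P,\theta)$ and on $(i,j)$. These agree, because $1_Pi=i$ and $ij=\theta$. So it is a nonzero multiple of $\langle-,-\rangle$.

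Thus $\Phi^*\omega$ has underlying form $\kappa\langle-,-\rangle$ with $\kappa\neq0$, and we set $\omega_{\mathbf Q}=\kappa^{-1}\Phi^*\omega$. ∎

### 4.3. Zero-locus construction

Let $d=4$. Let $\mathcal A$ be the quotient by $\mathrm{GL}(V)$ of the stable locus in $\mathfrak g_M^1$, with no equations imposed. It is a smooth quasi-projective variety. The space $\mathfrak g_M^2$ descends to a vector bundle $\mathcal V$ on $\mathcal A$, with quadratic form $q=\langle-,-\rangle$ and section $s=\mu^2$.

**Theorem 4.2.** *The section $s$ is isotropic and $\mathcal M_n(F)\cong Z(s)$. Up to the scalar $\kappa$, the symmetric obstruction theory of framed sheaves is the standard one of this zero locus,*
$$\big[\,T_{\mathcal A}\xrightarrow{\ ds\ }\mathcal V\cong\mathcal V^*\xrightarrow{\ ds^*\ }\Omega_{\mathcal A}\,\big]\Big|_{Z(s)}\longrightarrow\tau^{\ge-1}\mathbb L_{Z(s)}.$$
*The bundle $\mathcal V$ has an equivariant maximal isotropic subbundle.*

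*Proof.* Invariance gives
$$\langle\mu^2,\mu^2\rangle=\langle\mu,\mu^3\rangle=\langle\mu^3,\mu\rangle.$$
Graded symmetry gives $\langle\mu,\mu^3\rangle=-\langle\mu^3,\mu\rangle$. So $s$ is isotropic. Its zero locus is $\mathcal M_n(F)$ by Theorem 3.4.

By Theorem 3.1, the tangent complex of the derived moduli space restricts on $Z(s)$ to
$$\mathfrak g_M^0\to\mathfrak g_M^1\to\mathfrak g_M^2\to\mathfrak g_M^3\to\mathfrak g_M^4,$$
with differential $[\mu,-]$. By Proposition 4.1, its self-duality is $\kappa\langle-,-\rangle$.

On the stable locus, the first map is injective with cokernel $T_{\mathcal A}$. By duality, the last map is surjective with kernel $\Omega_{\mathcal A}$. After cancelling the outer terms, the remaining maps are $ds=[\mu,-]$ and its adjoint. This is the self-dual complex in the statement.

Finally, $d_R$ sends the generators of degree $-1$ to the components of $-s$. Let $\mathcal I$ be the ideal of $Z(s)$. The map from the derived cotangent complex to $[\mathcal I/\mathcal I^2\to\Omega_{\mathcal A}]$ is therefore given, up to this sign convention, by $s\colon\mathcal V^*\to\mathcal I/\mathcal I^2$ and the identity of $\Omega_{\mathcal A}$. This is the standard map.

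For the last claim, split $\mathfrak g_M^2$ according to whether the fourth tensor factor lies in $\operatorname{span}(1_P,i)$ or in $\operatorname{span}(j,\theta)$. The two summands are invariant and isotropic, so both are maximal isotropic. ∎

A maximal isotropic subbundle determines an orientation. The construction of Oh–Thomas [OT] therefore applies.

**Corollary 4.3.** *For any ranks attached to the six planes, the four hyperplanes and $\mathbb A^4$ itself, the moduli space $\mathcal M_n(F_{\vec r})$ of framed sheaves is orientable. It carries a $\mathbb T$-equivariant virtual cycle and twisted virtual structure sheaf.*

### 4.4. Spiked instantons

Now let $d=4$, and $r_A=0$ unless $|A|=2$.

**Theorem 4.4.** *The morphism $\Phi$ restricts to a $\mathbb T$-equivariant isomorphism*
$$M_{Q_4}(\vec r,n)\cong M_{(\mathbb P^1)^4}(\vec r,n).$$
*After rescaling the coordinates of $\mathbb A^4$, it intertwines the symmetric obstruction theories. It lifts to an equivalence of $(-2)$-shifted symplectic derived schemes.*

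*Proof.* By (4.1), $\mathcal M_n(F_{\vec r})=M_{Q_4}(\vec r,n)$ as schemes. We compare the two classes of sheaves, and then the quadratic forms.

*The sheaves.* Let $E$ be pure of dimension two, with ordinary restriction to $D$ isomorphic to $F_{\vec r}$. This restriction is one-dimensional, so no associated point of $E$ lies in $D$. Hence the ordinary and derived restrictions agree, and by flatness the same holds in families. So $E$ satisfies condition (iii) of Theorem 3.4.

Conversely, let $E$ satisfy (iii), and let $Z$ be the closure of an associated point of $E$. Then $\dim Z>0$ and $Z\not\subset D$. Since $D$ is ample, $Z\cap D$ is nonempty. At a generic point of $Z\cap D$ the sheaf $E$ has depth at most one, so this point is associated to $E|_D=F_{\vec r}$. As $F_{\vec r}$ is pure of dimension one, $\dim Z=2$. Hence $E$ is pure.

The monad gives $\operatorname{ch}E=\sum r_A\operatorname{ch}\mathcal O_{S_A}-n[\mathrm{pt}]$, where $n=-\chi(E(-D))$. Theorem 3.4 now gives the isomorphism of schemes. It is equivariant because $\Phi$ is.

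*The quadratic forms.* By (3.1), an element of $\mathfrak g_M^2$ consists of maps
$$\alpha_A\in\operatorname{End}V,\qquad \beta_A\colon W_A\to W_{\bar A},\qquad \gamma_{A,c}\colon W_A\to V,\qquad \delta_{A,c}\colon V\to W_A,$$
where $c\in\bar A$. After changing the sign of $\gamma$, the components of $s$ are the four expressions in (1.1). Thus $(\mathcal A,\mathcal V,s)$ is the triple of [AKL, §2.1].

Write $A=\{a<b\}$ and $\bar A=\{c<c'\}$. Our quadratic form and theirs both pair each equation with the dual one by a trace, with coefficients independent of the dimension vector. Such a form can be written as
$$\sum_{4\notin A}\big(u_A\operatorname{tr}\alpha_A\alpha_{\bar A}+v_A\operatorname{tr}\beta_A\beta_{\bar A}\big)+\sum_A\big(w_A\operatorname{tr}\gamma_{A,c}\delta_{A,c'}+w'_A\operatorname{tr}\gamma_{A,c'}\delta_{A,c}\big).$$
Set $u_{\bar A}=u_A$, substitute $s$, and require the result to vanish. Traces of distinct cyclic words are linearly independent for large dimension vectors, so we may compare coefficients.

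- The words in $B_1,\dots,B_4$ give $u_{12}=-u_{13}=u_{23}$.
- The words $I_AJ_AI_{\bar A}J_{\bar A}$ give $v_A=-u_A$.
- The words $I_AJ_AB_{c'}B_c$ and $I_AJ_AB_cB_{c'}$ give $w_A=u_A$ and $w'_A=-u_A$.

So isotropy of $s$ determines the form up to a scalar. By Theorem 4.2, the two symmetric obstruction theories agree up to a nonzero scalar in the self-duality.

Scaling $\mathbb A^4$ by $t$ commutes with $\mathbb T$ and multiplies $\omega$ by $t^4$, so it removes this scalar. The derived statement is the restriction of Theorem 3.1 and Proposition 4.1 to the stable locus. ∎

Arbesfeld–Kool–Lim proved that $M_{Q_4}(\vec r,n)$ is connected. They also proved that, for a suitable orientation, its Oh–Thomas invariants give Nekrasov's partition function [AKL, Thm. 1.1]. Theorem 4.4 transfers both statements to the sheaf side, and Corollary 3.5 identifies the locus where stability and costability both hold.

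**Corollary 4.5.** *The scheme $M_{(\mathbb P^1)^4}(\vec r,n)$ is connected and projective over an affine scheme. It has an orientation for which the normalised generating series of its virtual invariants, in cohomology and in $K$-theory, are the gauge origami partition functions. Its Cohen–Macaulay sheaves correspond to the stable and costable solutions of (1.1).*

**Remark 4.6** (Non-reduced branes). Theorem 1.2 also covers branes that are thickened or translated. For any $d$ and each plane $A$, choose commuting matrices $N_{A,c}\in\operatorname{End}W_A$ for $c\in\bar A$. They make $W_A$ a finite length sheaf on the transverse affine space.

Let $E_0$ be the sum of the external products of these sheaves with the $\mathcal O_{S_A}$. Its restriction to $D$ is admissible, and $\nu$ has the entries $N_{A,c}$ times $\theta$ in the $c$-th factor. Equation (3.2) replaces the last two relations of (4.1) by
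$$B_cI_A=I_AN_{A,c},\qquad J_AB_c=N_{A,c}J_A.$$
For one plane in $\mathbb A^3$ and nilpotent $N$, this is the quiver studied in [CCDS].

### 4.5. Quot schemes and broken lines

On the locus $J=0$, equations (4.1) say that $V$ is a quotient of $\bigoplus W_A\otimes\mathcal O_{S_A}$ supported in $\mathbb A^d$. The monad is then the kernel of the quotient map.

If all branes have dimension at least three, there are no maps $J$ at all. So $\mathcal M_n(F_{\vec r})$ is a Quot scheme. In particular, the tetrahedron instanton spaces of [FM] are complete moduli spaces of framed sheaves.

Now let $d=3$, and allow only planes. Up to signs, equations (4.1) are the partial derivatives of
$$\operatorname{tr}\big(B_1[B_2,B_3]+B_3I_{12}J_{12}-B_2I_{13}J_{13}+B_1I_{23}J_{23}\big).$$
Up to the signs of the $J_A$, this is the spiked instanton potential of [RSYZ]. Its stable critical locus is therefore the moduli space of framed pure two-dimensional sheaves on $(\mathbb P^1)^3$.

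**Corollary 4.7.** *Let $d=3$, with $r_{23}=r_1$, $r_{13}=r_2$ and all other ranks zero. Let $\mathbb C^*$ scale $z_3$. Monavari's moduli space $\mathcal M_{(r_1,r_2),n}$ is the open and closed part of the fixed locus $\mathcal M_n(F_{\vec r})^{\mathbb C^*}$ where $\mathbb C^*$ acts trivially on $H^1(E(-D))$. Its obstruction theory is the fixed part of that of framed sheaves.*

*Proof.* On this part of the fixed locus, the weight zero subalgebra of $\mathfrak g_M$ consists of the summands in (3.1) with no $j$ or $\theta$ in the third factor. Its degree one part is formed by $B_1,B_2,I_{23},I_{13}$. Its degree two part contains exactly the equations
$$[B_1,B_2]=0,\qquad B_1I_{23}=0,\qquad B_2I_{13}=0,$$
and it vanishes in higher degrees. This is the zero-locus presentation of [Mon, Thm. 1.1]. ∎

### 4.6. Example: two planes and $n=1$

Let $d=3$, $r_{13}=r_{23}=1$ and $n=1$. All maps are scalars, $(I_{13},I_{23})\neq(0,0)$, and $B_3$ is free. The equations are
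$$I_{13}J_{13}=I_{23}J_{23}=B_2I_{13}=B_1I_{23}=J_{13}B_2=J_{23}B_1=0.$$
So the moduli space is $\mathbb A^1\times\Gamma$, where $\Gamma$ is a curve with five components:

- a projective line with coordinate $[I_{13}:I_{23}]$;
- two affine lines attached at $I_{23}=0$, with coordinates $B_1$ and $J_{23}I_{13}$;
- two affine lines attached at $I_{13}=0$, with coordinates $B_2$ and $J_{13}I_{23}$.

The three components with $J=0$ form the broken lines moduli space $\mathcal M_{(1,1),1}$. The other two lie outside the Quot scheme, apart from their attaching points.

For instance, take $I_{23}=0$ and $J_{23}\ne0$. Then $K_{23}$ is a subcomplex of the monad, and the framed sheaf is an extension
$$0\to\mathcal O_{S_{23}}\to E\to\mathcal I_p\to0.$$
Here $\mathcal I_p\subset\mathcal O_{S_{13}}$ is the ideal of the point $p=(0,0,B_3)$ on the fold. The datum is costable, so $E$ is Cohen–Macaulay by Corollary 3.5, although $\mathcal I_p$ is not.
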